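\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\pset}{\mathcal{P}}
\newcommand{\aset}{\mathcal{A}}
\newcommand{\sset}{\mathcal{S}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A Short Proof of the Polynomial Grid-Minor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Grid-Minor Theorem of Robertson and Seymour says that large treewidth forces a large grid minor. Chekuri and Chuzhoy proved that the dependence is polynomial: treewidth $k$ forces a grid minor of side $\Omega(k^{1/98}/\operatorname{polylog}k)$, which a randomized algorithm finds in polynomial time. The exponent has since been improved several times, but the proofs have remained long. We give a short, self-contained proof whose only tool is Menger's theorem. It yields a grid minor of side $\Omega((k/\log k)^{1/26})$, together with a deterministic polynomial-time algorithm that finds it.
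\end{abstract}

\section{Introduction}\label{sec:intro}

Robertson and Seymour~\cite{RS86} proved that grid minors are the only obstruction to bounded treewidth. To make this quantitative, write $f(k)$ for the largest $g$ such that all graphs of treewidth $k$ have the $(g\times g)$-grid as a minor. For a long time the best lower bounds on $f(k)$ were powers of $\log k$~\cite{RST94,DJGT99,KK12,LS15}, while the best upper bound is $O(\sqrt{k/\log k})$~\cite{RST94}. Chekuri and Chuzhoy~\cite{CC16} showed that $f(k)=\Omega(k^{\delta}/\operatorname{polylog}k)$ for $\delta=1/98$, and gave a randomized polynomial-time algorithm to find the minor. The exponent was raised to $1/36$ and $1/19$ by Chuzhoy~\cite{Chu15,Chu16}, and to $1/9$ by Chuzhoy and Tan~\cite{CT21}. A recent preprint of Hajiaghayi~\cite{Haj26} reaches $1/6$, again with a randomized algorithm.

The simplest complete proof of a polynomial bound that we know of is the basic construction of~\cite{Chu15,Chu16}. It starts from a degree-reduction theorem and then repeatedly splits a well-linked cluster in two. It does not give a polynomial-time algorithm. The proofs of~\cite{CT21,Haj26} take the path-of-sets construction of~\cite{CC16} and the treewidth sparsifiers of~\cite{CC15} as their input. In this paper we prove the main theorem of~\cite{CC16}, including its algorithmic part, directly from Menger's theorem.

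\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a graph $G$ and an integer $g\geq 2$, returns either a tree-decomposition of $G$ of width $O(g^{26}\log g)$, or a model of the $(g\times g)$-grid in $G$. Consequently, every graph $G$ of treewidth $k\geq 2$ has a grid minor of side $\Omega((k/\log k)^{1/26})$, and a model of it can be found deterministically in time polynomial in $|V(G)|$.
\end{theorem}

Our exponent is better than those of~\cite{CC16,Chu15} and worse than those of~\cite{Chu16,CT21,Haj26}; the aim here is a simple proof. We use no well-linked decompositions, boosting of well-linkedness, sparsest cuts, expanders, cut-matching games or splitting-off.

We follow the plan of the older, exponential proofs~\cite{RST94,DJGT99}. A graph of large treewidth contains a connected set for each vertex of the grid, and a family of $N$ disjoint paths for each of its $m$ edges. Paths of different families may intersect, and we are done if we can choose one path from each family so that the chosen paths are disjoint. The older proofs reroute the families against one another. This shrinks them again and again, and causes the exponential loss.

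We never shrink a family. We delete edges as long as each of the $m$ connections can still be made by $N$ edge-disjoint paths, so that every remaining edge is essential for some family. Now consider one family. Its minimum cuts order the graph, and a single sweep in this order groups the vertices into connected clusters. If there are many incidences between clusters and paths, we find a \emph{grill}, a structure known to contain a large grid minor. Otherwise the endpoints of the essential edges of this family are covered by $\operatorname{poly}(g)\cdot N\log N$ sets with small edge boundary. Such a set meets few paths of \emph{every} family, whichever family was used to find it. Hence only $\operatorname{poly}(g)\cdot N\log N$ pairs of paths intersect. This is much less than $N^2$, so paths chosen at random can be disjoint.

\paragraph{Related Work.}
Two of our steps are variants of known results, and we prove them in the Appendix. The starting point, Theorem~\ref{thm:start}, adapts the mesh lemma of Diestel, Jensen, Gorbunov and Thomassen~\cite{DJGT99}; see also~\cite{LS15}, and Kreutzer and Tazari~\cite{KT10} for an algorithmic version. Grills, and the fact that they contain grids, are due to Leaf and Seymour~\cite{LS15}.

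The rest of the argument also draws on earlier ideas. Minimal families of paths are used to order a graph in~\cite{RST94,DJGT99,CC15,CT21}, and our levels are a form of the Picard--Queyranne description of minimum cuts~\cite{PQ80}. Reed and Wood~\cite{RW12} choose paths at random from families that intersect sparsely, a step that also appears in recent work on directed grids~\cite{CILNS26}. Chuzhoy and Tan~\cite{CT21} extract a chain from clusters ordered along a family of paths. Hajiaghayi~\cite{Haj26} does so with a count that is linear in the number of paths, and this is the closest precursor of Theorem~\ref{thm:chain}. In both papers the clusters are well-linked. Ours need only be connected, because of an induction modeled on Mader's proof that dense graphs have highly connected subgraphs~\cite{Mad72}. To our knowledge, this version of the chain argument and the covering argument of Section~\ref{sec:proof} are new.

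\section{Preliminaries}\label{sec:prelims}

An algorithm is \emph{efficient} if it is deterministic and its running time is polynomial in the size of the input graph and the values of the integer parameters. Graphs are finite and simple, except for one auxiliary graph in Section~\ref{sec:constructing}. Logarithms have base $2$, and $[n]=\{1,\ldots,n\}$. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. For a set $S$ of vertices, $\out(S)$ is the set of edges with exactly one end in $S$, and $\Gamma(S)$ is the set of vertices outside $S$ that have a neighbor in $S$. Paths are \emph{disjoint} if they share no vertex.

A \emph{tree-decomposition} of $G$ assigns a bag of vertices to each node of a tree, so that both ends of each edge lie in a common bag, and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is the largest size of a bag minus one. The \emph{treewidth} of $G$ is the least width of a tree-decomposition. A \emph{model} of $F$ in $G$ assigns disjoint connected sets of $G$ to the vertices of $F$, with an edge between the sets of any two adjacent vertices. If a model exists, $F$ is a \emph{minor} of $G$. The \emph{$(g\times g)$-grid} has vertex set $[g]\times[g]$, and two vertices are adjacent when they are at distance $1$ in the plane.

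We will use the fact that a partial order with no chain of $\ell$ elements is a union of fewer than $\ell$ antichains. To see this, classify each element by the length of a longest chain ending at it. These lengths, and a longest chain, can be computed efficiently.

\subsection{Paths and Cuts}

Let $A,B$ be disjoint sets of vertices. An \emph{$A$--$B$ path} starts in $A$, ends in $B$, and has no other vertex in $A\cup B$. We need Menger's theorem in two forms (see~\cite{Sch03}).
\begin{itemize}
\item The maximum number of edge-disjoint $A$--$B$ paths is the minimum of $|\out(U)|$ over all sets $U$ that contain $A$ and are disjoint from $B$.
\item In a directed or undirected graph, the maximum number of disjoint $A$--$B$ paths is the minimum size of a vertex set that meets every $A$--$B$ path.
\end{itemize}
In both cases the paths and a minimizing set can be found efficiently.

\subsection{Starting Point}

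\begin{definition}
An \emph{$(m,N)$-network} is a graph $H$ of maximum degree at most $2m$, together with pairwise disjoint sets $A_1,B_1,\ldots,A_m,B_m$ of $N$ vertices each, such that:
\begin{itemize}
\item the vertices of these sets, called \emph{terminals}, have degree $1$; and
\item for each $i\in[m]$, there are $N$ edge-disjoint $A_i$--$B_i$ paths in $H$.
\end{itemize}
A \emph{routing} of the network consists of disjoint paths $P_1,\ldots,P_m$ in $H$, where $P_i$ is an $A_i$--$B_i$ path.
\end{definition}

The following theorem is proved in Appendix~\ref{app:start}.

\begin{theorem}\label{thm:start}
Let $g\geq 2$, and let $u_1v_1,\ldots,u_mv_m$ be the edges of the $(g\times g)$-grid. Given a graph $G$ and an integer $N\geq 1$, one can efficiently find one of the following:
\begin{itemize}
\item a tree-decomposition of $G$ of width less than $(2m+1)N$; or
\item an $(m,N)$-network $H\subseteq G$ and disjoint connected sets $K_v$ of $G$, one for each vertex $v$ of the grid, such that $A_i\subseteq K_{u_i}$ and $B_i\subseteq K_{v_i}$ for all $i$, and no set $K_v$ contains a non-terminal vertex of $H$.
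\end{itemize}
\end{theorem}

In the second outcome, any routing of $H$ gives a model of the grid. The inner vertices of $P_i$ are not terminals, so they lie in no set $K_v$, and we add them to $K_{u_i}$.

\section{Grills}\label{sec:grills}

When we fail to find a routing, we find the following object instead.

\begin{definition}
A \emph{$(w,\ell)$-grill} is a graph with vertex set $[w]\times[\ell]$, in which:
\begin{itemize}
\item for each $a\in[w]$, the \emph{row} $(a,1),\ldots,(a,\ell)$ is a path, in this order; and
\item for each $j\in[\ell]$, the \emph{column} $[w]\times\{j\}$ is connected.
\end{itemize}
\end{definition}

The next theorem is a variant of a result of Leaf and Seymour~\cite{LS15}. We prove it in Appendix~\ref{app:grill}.

\begin{theorem}\label{thm:grill}
For $g\geq 2$, one can efficiently find a model of the $(g\times g)$-grid in any $(4g^3,3g^3)$-grill.
\end{theorem}

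Our main technical result is the following.

\begin{theorem}\label{thm:routing}
Let $H$ be an $(m,N)$-network, let $w\geq m$ and $\ell\geq 2$ be integers, and set $q=2mw$. If
\begin{equation}\label{eq:N}
N>5m^3q^3\ell\log(2N),
\end{equation}
then one can efficiently find either a routing of $H$, or a model of a $(w,\ell)$-grill in $H$.
\end{theorem}

We first check that these statements imply the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $m=2g(g-1)$, $w=4g^3$ and $\ell=3g^3$. Then $q=O(g^5)$ and $m^3q^3\ell=O(g^{24})$, so~\eqref{eq:N} holds for some $N=O(g^{24}\log g)$. Apply Theorem~\ref{thm:start}. If it returns a tree-decomposition, the width is $O(g^{26}\log g)$. Otherwise apply Theorem~\ref{thm:routing} to the network. A routing gives a model of the grid as observed above, and a model of a grill gives one by Theorem~\ref{thm:grill}.

For the second assertion, run this algorithm for $g=2,\ldots,|V(G)|$ and output the largest grid found, or a single vertex if there is none. A grid is found whenever $(2m+1)N\leq k$, so the output has side $\Omega((k/\log k)^{1/26})$.
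\end{proof}

It remains to prove Theorem~\ref{thm:routing}. Section~\ref{sec:constructing} gives a sufficient condition for a grill minor, and Section~\ref{sec:proof} finds a routing when that condition fails.

\section{Constructing a Grill}\label{sec:constructing}

Throughout this section, $H$ is a graph of maximum degree at most $\Delta$, where $\Delta\geq1$, and $\pset$ is a set of $N\geq 1$ edge-disjoint paths in $H$. Each path is directed from one end to the other. The \emph{load} $\lambda(S)$ of a vertex set $S$ is the number of paths of $\pset$ that meet $S$.

\begin{definition}
An \emph{ordered clustering} for $\pset$ is a sequence $C_1,\ldots,C_r$ of disjoint connected sets, called \emph{clusters}, such that every vertex on a path of $\pset$ lies in a cluster, and the index of this cluster never decreases along the path.
\end{definition}

In particular, a path of $\pset$ that meets a cluster meets it in a single subpath.

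\begin{theorem}\label{thm:chain}
Let $w\geq 1$ and $\ell\geq 2$ be integers, and set $q=\Delta w$. Given an ordered clustering with
\[
\sum_{j=1}^r\floor{\lambda(C_j)/q}\ \geq\ 2q\ell N\log(2N),
\]
one can efficiently find a model of a $(w,\ell)$-grill in $H$.
\end{theorem}

\begin{proof}
For each $j$, choose $\floor{\lambda(C_j)/q}$ pairwise disjoint sets $X\subseteq\pset$, each consisting of $q$ paths that meet $C_j$. Call each pair $(j,X)$ a \emph{bundle} of $C_j$. We define a partial order on the bundles, show that a long chain gives a grill, and then bound the antichains.

\medskip\noindent{\bf The order.}
Let $\alpha=(a,X)$ and $\beta=(b,Y)$ be bundles with $a<b$. Form a graph $H_{\alpha\beta}$ from $H[C_a\cup\cdots\cup C_b]$ as follows. Contract $C_a$ to a vertex $s$ and $C_b$ to a vertex $t$, keeping parallel edges and discarding loops. Then delete each edge at $s$ that is not on a path of $X$, and each edge at $t$ that is not on a path of $Y$. Write $\alpha\prec\beta$ if $H_{\alpha\beta}$ has $q$ edge-disjoint $s$--$t$ paths.

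Every edge at $s$ is the unique edge by which some path of $X$ leaves $C_a$. Every edge at $t$ is the unique edge by which some path of $Y$ enters $C_b$. So if $\alpha\prec\beta$, then all $q$ edges of each kind are present, and the $s$--$t$ paths use them all.

Now suppose that $\alpha\prec\beta\prec\gamma$. Each path $P\in Y$ enters $C_b$ by the last edge of one of the paths witnessing $\alpha\prec\beta$, and leaves by the first edge of one of those witnessing $\beta\prec\gamma$. Join these two paths by the subpath of $P$ in $C_b$. The resulting $q$ paths are edge-disjoint and witness $\alpha\prec\gamma$. Thus $\prec$ is a strict partial order, and it can be computed efficiently.

\medskip\noindent{\bf Chains.}
Suppose that there is a chain of $\ell$ bundles, with clusters $S_1,\ldots,S_\ell$ in this order. Let $R_j$ be the union of the clusters strictly between $S_j$ and $S_{j+1}$. Joining paths as above gives $q$ edge-disjoint $S_1$--$S_\ell$ paths. Let $D$ be their union, directed towards $S_\ell$. Each arc of $D$ either stays inside one of the sets $S_j$ or $R_j$, or goes from $S_j$ to $R_j$, from $R_j$ to $S_{j+1}$, or from $S_j$ to $S_{j+1}$. Hence every directed $S_1$--$S_\ell$ path in $D$ visits all of $S_1,\ldots,S_\ell$ in order, and meets each in a single subpath.

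A vertex lies on at most $\Delta$ of the $q=\Delta w$ paths, so it takes at least $w$ vertices to meet them all. By Menger's theorem, $D$ has $w$ disjoint directed $S_1$--$S_\ell$ paths. For each $j$, contract their subpaths in $S_j$ to $w$ vertices. Since $S_j$ is connected in $H$, we can contract the rest of $S_j$ into these vertices, and they then form a connected set. Finally, shorten the part of each path between $S_j$ and $S_{j+1}$ to one edge. The result is a $(w,\ell)$-grill.

\medskip\noindent{\bf Antichains.}
It remains to show that a chain of $\ell$ bundles exists. We use the following claim.

\begin{claim}\label{claim:antichain}
Let $n\geq 1$, and let $W\subseteq\pset$ be a set of $n+q-1$ paths. If $\aset$ is an antichain of bundles that use only paths of $W$, then $|\aset|\leq 2qn\log(2n)$.
\end{claim}

There is at least one bundle, so $N\geq q$, and the claim applies with $W=\pset$. Thus every antichain has at most $2qN\log(2N)$ elements. The number of bundles is at least $\ell$ times this, so there is a chain of $\ell$ bundles.

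We prove the claim by induction on $n$. If all bundles of $\aset$ belong to one cluster, then $|\aset|\leq|W|/q\leq n$. Otherwise choose $\alpha=(a,X)$ and $\beta=(b,Y)$ in $\aset$ with $a$ smallest and $b$ largest. Then $a<b$ and $\alpha\not\prec\beta$. By Menger's theorem, the vertices of $H_{\alpha\beta}$ have a partition $(V_1,V_2)$ with $s\in V_1$ and $t\in V_2$ that is crossed by at most $q-1$ edges.

The \emph{trace} of a path $P\in W$ is its part in $C_{a+1}\cup\cdots\cup C_{b-1}$, preceded by $s$ if $P\in X$, and followed by $t$ if $P\in Y$. As the clustering is ordered, each trace is empty or is a path of $H_{\alpha\beta}$. Let $W_1$ consist of the paths whose trace is nonempty and lies in $V_1$. Let $W_2$ consist of those whose trace is empty or lies in $V_2$.

Every other path of $W$ uses a crossing edge, so there are at most $q-1$ other paths. It follows that $|W_1|+|W_2|\geq n$, that $W_1$ contains a path of $X$, and that $W_2$ contains a path of $Y$. Since $W_1$ is disjoint from $Y$, we also get $|W|\geq q+1$, that is, $n\geq 2$. We can therefore discard paths from $W_1$ and $W_2$ until their sizes $n_1,n_2$ satisfy $n_1+n_2=n$ and $n_1,n_2\geq 1$.

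The set $W\setminus W_2$ has $n_1+q-1$ paths. By induction, at most $2qn_1\log(2n_1)$ bundles of $\aset$ use no path of $W_2$. Likewise, at most $2qn_2\log(2n_2)$ use no path of $W_1$.

Consider a bundle of $\aset$ that uses a path of $W_1$ and a path of $W_2$. Unless its cluster is $C_a$ or $C_b$, the cluster meets both $V_1$ and $V_2$, and, being connected, contains a crossing edge. So such bundles occur in at most $q+1\leq 2q$ clusters. Bundles of the same cluster share no path, so each cluster has at most $\min\{n_1,n_2\}$ of them. If, say, $n_1\leq n_2$, then $4n_1\leq 2n$, and
\[
|\aset|\leq 2q\bigl(n_1\log(2n_1)+n_2\log(2n_2)+n_1\bigr)
=2q\bigl(n_1\log(4n_1)+n_2\log(2n_2)\bigr)\leq 2qn\log(2n).
\]
This proves the claim and the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:routing}}\label{sec:proof}

Delete edges of $H$ one at a time, for as long as it is possible to do so and keep an $(m,N)$-network. From now on $H$ denotes the resulting graph. An edge $e$ is \emph{$i$-essential} if $H-e$ does not have $N$ edge-disjoint $A_i$--$B_i$ paths. Every edge of $H$ is $i$-essential for some $i$.

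For each $i$, fix a set $\pset_i$ of $N$ edge-disjoint $A_i$--$B_i$ paths in $H$, directed from $A_i$ to $B_i$. For a vertex set $S$, let
\[
\mu(S)=\max_{j\in[m]}\ \bigl|\{P\in\pset_j : P\text{ meets }S\}\bigr|.
\]
The following lemma covers the essential edges of one family, by sets that are cheap for all the families.

\begin{lemma}\label{lem:cover}
For each $i\in[m]$, one can efficiently find either a model of a $(w,\ell)$-grill in $H$, or a collection $\sset_i$ of vertex sets whose union contains both ends of every $i$-essential edge, such that
\[
\sum_{S\in\sset_i}\mu(S)^2\leq 10q^3\ell N\log(2N).
\]
\end{lemma}

We complete the proof of the theorem first, and then prove the lemma.

\subsection{Finding the Routing}

Apply Lemma~\ref{lem:cover} for each $i$. We are done if it returns a grill, so assume that it does not. Every vertex on one of our paths is incident with an edge, and that edge is essential for some $i$. Hence the vertex lies in a set of $\sset=\bigcup_i\sset_i$.

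Let $j\neq j'$. If $P\in\pset_j$ and $P'\in\pset_{j'}$ intersect, then both meet a common set of $\sset$. The number of such pairs $(P,P')$ is therefore at most
\[
\sum_{S\in\sset}\mu(S)^2\leq 10mq^3\ell N\log(2N).
\]
Choose $P_j\in\pset_j$ uniformly at random, independently for each $j$. By~\eqref{eq:N}, the expected number of intersecting pairs among $P_1,\ldots,P_m$ is at most
\[
\binom m2\cdot\frac{10mq^3\ell N\log(2N)}{N^2}\leq\frac{5m^3q^3\ell\log(2N)}{N}<1.
\]
So some choice is a routing. To find one deterministically, fix $P_1,\ldots,P_m$ in turn, each time minimizing the conditional expectation. That expectation is computed directly from the list of intersecting pairs of paths.

\subsection{Proof of Lemma~\ref{lem:cover}}

Fix $i$ and write $\pset=\pset_i$. In this subsection ``essential'' means $i$-essential, and loads are taken with respect to $\pset$.

\paragraph{Step 1: Levels.}
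Let $e$ be an essential edge. By Menger's theorem in $H-e$, there is a set $U_e$, containing $A_i$ and disjoint from $B_i$, such that $\out(U_e)$ has at most $N-1$ edges other than $e$. Each of the $N$ paths of $\pset$ has an edge in $\out(U_e)$. Therefore $\out(U_e)$ contains $e$, and consists of exactly one edge from each path. In particular, no path of $\pset$ returns to $U_e$ after leaving it.

Define the \emph{level} of a vertex $v$ to be the number of essential edges $e$ with $v\notin U_e$. We obtain three properties.
\begin{enumerate}
\item[(L1)] The level never decreases along a path of $\pset$.
\item[(L2)] An edge whose ends have different levels lies on a path of $\pset$.
\item[(L3)] The ends of an essential edge have different levels.
\end{enumerate}

\paragraph{Step 2: Clustering.}
We sweep through the levels while maintaining a set $O$ of \emph{open} vertices, initially empty. In round $\tau=0,1,2,\ldots$, we add all vertices of level $\tau$ to $O$. We then \emph{close} each component of $H[O]$ that has load at least $q$ or contains a terminal: we remove its vertex set from $O$, and append this set to the list of clusters. Let $C_1,\ldots,C_r$ be the list after the last level.

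At all times, each path of $\pset$ consists of its closed vertices, then its open vertices, and then those not yet reached. Opening a level preserves this by (L1). Closing a component preserves it because the open vertices of the path form a subpath, and so lie in a single component of $H[O]$. The last vertex of the path is a terminal, so the whole path is eventually closed. Thus $C_1,\ldots,C_r$ is an ordered clustering for $\pset$.

If $\sum_j\floor{\lambda(C_j)/q}\geq 2q\ell N\log(2N)$, then Theorem~\ref{thm:chain}, with $\Delta=2m$, gives a grill. Assume otherwise. A cluster $C$ of load at least $q$ satisfies $\lambda(C)\leq 2q\floor{\lambda(C)/q}$. Every other cluster contains one of the $2mN\leq qN$ terminals. Hence
\begin{equation}\label{eq:load}
\sum_{j=1}^r\lambda(C_j)\leq 4q^2\ell N\log(2N)+q^2N\leq 5q^2\ell N\log(2N).
\end{equation}

\paragraph{Step 3: The cover.}
Consider a cluster $C$, closed in round $\tau$. It consists of some vertices of level $\tau$, which we call its \emph{top}, together with some of the components of $H[O]$ that were left open at the end of round $\tau-1$. We call these components the \emph{pieces} of $C$. For every cluster $C$, we put the following sets in $\sset_i$:
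\begin{itemize}
\item each piece of $C$; and
\item for each path of $\pset$ that meets the top of $C$, its first and last vertices in the top, as singletons.
\end{itemize}

Let $v$ be an end of an essential edge $e$. Then $e$ lies on a path $P\in\pset$, so $v$ lies in some cluster $C$. If $v$ is not in a piece of $C$, it is in the top. The path $P$ meets the top in a subpath, and by (L3) the other end of $e$ is outside the top. So $v$ is an end of this subpath. In both cases $v$ is covered by $\sset_i$.

We now bound $\mu(S)$ for a piece $S$ of $C$. Adjacent vertices of equal level are opened together, and stay in the same component of $H[O]$ until they are closed together. So the ends of an edge of $\out(S)$ have different levels, and by (L2) the edge lies on a path of $\pset$. A path of $\pset$ that meets $S$ does so in one subpath. Therefore $|\out(S)|\leq 2\lambda(S)$.

Since $S$ was left open, $\lambda(S)<q$ and $S$ contains no terminal. Thus, for \emph{any} $j$, a path of $\pset_j$ that meets $S$ uses at least two edges of $\out(S)$. The paths of $\pset_j$ are edge-disjoint, so
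\[
\mu(S)\leq\lambda(S)<q.
\]
Each path of $\pset$ meets at most one piece of $C$, since its open vertices always lie in one component. The pieces of $C$ therefore contribute at most $q\lambda(C)$ to $\sum\mu(S)^2$.

A singleton has $\mu(\{v\})\leq m$. Indeed, a terminal has degree $1$, and any other vertex has degree at most $2m$ and is an inner vertex of each path through it. So the singletons of $C$ contribute at most $2m^2\lambda(C)\leq q\lambda(C)$, where we used $w\geq m$. Summing over the clusters and applying~\eqref{eq:load},
\[
\sum_{S\in\sset_i}\mu(S)^2\leq 2q\sum_{j=1}^r\lambda(C_j)\leq 10q^3\ell N\log(2N).
\]
All three steps are efficient. This proves Lemma~\ref{lem:cover}, and with it Theorem~\ref{thm:routing}. \qed

\appendix

\section{Proof of Theorem~\ref{thm:start}}\label{app:start}

Let $\kappa=2mN$. Partition $[\kappa]$ into $2m$ intervals of length $N$, named $I_i$ and $J_i$ for $i\in[m]$. We say that the grid vertex $u_i$ \emph{owns} $I_i$, and that $v_i$ owns $J_i$. Assign the names so that the intervals owned by any one grid vertex are consecutive.

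A \emph{frame} for a connected set $C\subseteq V(G)$ is a sequence $D_1,\ldots,D_p$ of disjoint connected subsets of $V(G)\setminus C$, with $0\leq p\leq\kappa$, such that:
\begin{itemize}
\item consecutive sets are joined by an edge; and
\item the sets cover $\Gamma(C)$, and each contains at most one vertex of $\Gamma(C)$.
\end{itemize}

\begin{claim}\label{claim:frame}
Given a connected set $C$ and a frame for it, one can efficiently find either the second outcome of Theorem~\ref{thm:start}, or a set $Z\subseteq C$ with $1\leq|Z|\leq N$ together with a frame for each component of $G[C\setminus Z]$.
\end{claim}

To deduce the theorem, apply the claim recursively, starting from each component of $G$ with the empty frame. The sets $Z$ are nonempty and disjoint, so there are at most $|V(G)|$ calls. Suppose that the second outcome never occurs. Give the call on $C$ the bag $\Gamma(C)\cup Z$, which has at most $\kappa+N$ vertices. This bag contains $\Gamma(C')$ for every component $C'$ of $G[C\setminus Z]$. By induction, the calls at and below $C$ form a tree-decomposition of $G[C\cup\Gamma(C)]$ whose root bag contains $\Gamma(C)$. Joining the trees for the components of $G$ gives the first outcome.

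\begin{proof}[Proof of Claim~\ref{claim:frame}]
If $\Gamma(C)=\emptyset$, use the empty frame. Otherwise, repeatedly merge a set that misses $\Gamma(C)$ with a set next to it in the sequence. We may thus assume that each $D_j$ contains exactly one vertex $z_j$ of $\Gamma(C)$.

If $p<\kappa$, let $z\in C$ be a neighbor of $z_p$, or any vertex of $C$ if $p=0$. Take $Z=\{z\}$. Then $D_1,\ldots,D_p,\{z\}$ is a frame for every component of $G[C\setminus Z]$.

Now let $p=\kappa$. Set $A_i=\{z_j:j\in I_i\}$, $B_i=\{z_j:j\in J_i\}$ and $G_i=G[C\cup A_i\cup B_i]$. Suppose that every $G_i$ has $N$ disjoint $A_i$--$B_i$ paths. Each $z_j$ is then an end of exactly one of these $mN$ paths, and all their inner vertices lie in $C$. Each of the $m$ families adds at most $2$ to the degree of a vertex, so the union $H$ of the paths is an $(m,N)$-network. Let $K_v$ be the union of the sets $D_j$ with $j$ in an interval owned by $v$. These indices are consecutive, so $K_v$ is connected, and we have the second outcome.

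Otherwise, for some $i$, Menger's theorem gives a set $X$ of fewer than $N$ vertices that meets every $A_i$--$B_i$ path of $G_i$. It also gives $|X|$ disjoint such paths, each containing exactly one vertex of $X$. Take $Z=X\cap C$. This set is nonempty, since otherwise $A_i\setminus X$ and $B_i\setminus X$ would be joined through $C$.

Let $C'$ be the vertex set of a component of $G[C\setminus Z]$. The set $\Gamma(C')$ cannot meet both $A_i\setminus X$ and $B_i\setminus X$. By symmetry, assume that it misses $A_i\setminus X$. Each $z\in Z$ lies on one of the $|X|$ paths. Let $Q_z$ be the part of that path from its first vertex $z_j\in A_i\setminus X$ to $z$, and add the vertices of $Q_z$ to $D_j$. The sets remain disjoint and connected, and they now cover $\Gamma(C)\cup Z\supseteq\Gamma(C')$.

The path $Q_z-z$ avoids $\Gamma(C')$, because $z_j\notin\Gamma(C')$ and $\Gamma(C')\cap C\subseteq Z$. It starts outside $C'$, so it avoids $C'$ as well. Hence an enlarged set is disjoint from $C'$, and contains no vertex of $\Gamma(C')$ other than possibly $z$. A set $D_j$ that was not enlarged contains none other than possibly $z_j$. So the new sequence is a frame for $C'$.
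\end{proof}

\section{Proof of Theorem~\ref{thm:grill}}\label{app:grill}

We follow the approach of~\cite{LS15}, with a shortest-path argument in place of their lemma on spanning trees with many leaves. Let $w=4g^3$. Take $g(g-1)$ consecutive blocks of $3g$ columns each. The first $2g$ columns of a block form its \emph{front}, and the other $g$ form its \emph{back}. View each column as a connected graph on the set $[w]$ of rows. Let $U_h$ be the union of these graphs over the front of the $h$th block.

\paragraph{Case 1: In some $U_h$, every connected set $S$ has $|\Gamma(S)|<g$.}
Fix a vertex of $U_h$. The vertices at distance $d+1$ from it are the neighbors of the ball of radius $d$, so there are fewer than $g$ vertices at each distance. Hence $U_h$ has a path $R$ with $4g^2$ vertices that is a shortest path between its ends. In particular, $R$ is induced.

Fewer than $g$ vertices outside $R$ have a neighbor on $R$. For each of them, its neighbors on $R$ lie within three consecutive vertices. Deleting these triples from $R$ leaves at most $g$ subpaths, with at least $4g^2-3g\geq 2g^2$ vertices in total. So $R$ has a subpath $x_1,\ldots,x_{2g}$ whose inner vertices have degree $2$ in $U_h$.

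Each column of the front is a connected spanning subgraph of $U_h$. It omits at most one edge of this subpath, since the vertices between two omitted edges would be cut off. It therefore contains the path $x_1,\ldots,x_g$ or the path $x_{g+1},\ldots,x_{2g}$. One of these two paths appears in at least $g$ of the $2g$ columns. These $g$ copies, together with the $g$ rows through them, contain a subdivision of the $(g\times g)$-grid.

\paragraph{Case 2: Every $U_h$ has a connected set $S_h$ with $|\Gamma(S_h)|\geq g$.}
Choose a set $T_h\subseteq\Gamma(S_h)$ of $g$ rows. Let $L_h$ be the set of vertices in the $h$th front whose row is in $S_h$. Then $L_h$ is connected in the grill. It is disjoint from the rows of $T_h$, and has a neighbor on each of them within the front.

For each $h<g(g-1)$, the $h$th back contains $g$ disjoint paths from the rows of $T_h$ in its first column to the rows of $T_{h+1}$ in its last column. Indeed, a set of fewer than $g$ vertices misses a row of $T_h$, a row of $T_{h+1}$ and a column of the back. These three contain a path between the two sets, so Menger's theorem applies. Concatenating these paths with the rows of $T_h$ in each front, we obtain disjoint paths $Q_1,\ldots,Q_g$ that cross the fronts in order. They avoid all the sets $L_h$, and each of them has a neighbor of $L_h$ in the $h$th front.

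Divide the blocks into $g$ consecutive groups of $g-1$ blocks. Cut each $Q_a$ into consecutive disjoint subpaths $Q_{a,1},\ldots,Q_{a,g}$, so that $Q_{a,b}$ contains the parts of $Q_a$ in the fronts of the $b$th group. For $a<g$, add to $Q_{a,b}$ the set $L_h$ of the $a$th block of that group. The resulting $g^2$ sets are disjoint and connected. There is an edge from $Q_{a,b}$ to $Q_{a,b+1}$ for $b<g$, and to $Q_{a+1,b}$ for $a<g$. So these sets are a model of the grid.

\medskip
To make the proof efficient, run the argument of Case~1 on each $U_h$. It uses the assumption of that case only for the balls around one vertex and for the path $R$. So either it finds the grid, or one of these sets can serve as $S_h$. If the latter happens for every $h$, we proceed as in Case~2. \qed

\end{document}
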